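\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lS}{\mathds S}
\newcommand{\one}{\mathds 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Cascades from one damped mode]{Turbulent cascades for the cubic Schr\"odinger equation with one damped mode}
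\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The defocusing cubic Schr\"odinger equation on the circle is completely integrable, and its smooth solutions are bounded in every Sobolev space. We prove that an arbitrarily weak damping of a single Fourier mode destroys these bounds, including the bound on the energy.

On an explicit open set of small data, the largest $H^1$ norm reached by the solution tends to infinity in probability as the damping rate tends to zero. If the rate decreases in time and its integral diverges slowly enough, then almost every datum in this set generates a solution with unbounded energy. For each constant rate, we also find open sets of data whose Sobolev norms are permanently amplified by any prescribed factor.
\end{abstract}

\maketitle

\section{Introduction}
A cascade carries a conserved quantity towards higher and higher frequencies, and it is detected by the growth of Sobolev norms. This paper is about cascades which are caused by dissipation. On $\T=\R/2\pi\Z$, we consider the equation
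\begin{equation}\label{DNLS}
i\d_tu+\d_x^2u+i\nu\,(u\vert\one)=2|u|^2u .
\end{equation}
Integrals over $\T$ are normalised, so that $(u\vert\one)=\int u=\hat u(0)$, and only the mean value of $u$ is damped. The \emph{rate} $\nu$ is a nonnegative constant or, more generally, a nonincreasing function $\nu\colon[0,\infty)\to[0,\infty)$. We set
$$\tau(t)=\int_0^t\nu(t')\,dt',$$
and we call the rate \emph{divergent} if $\tau(t)\to\infty$. The solution with datum $u_0\in H^1$ is denoted by $\lS_\nu(t)u_0$. With $D=-i\d_x$, the mass and the momentum are
$$Q(u)=\|u\|_{L^2}^2,\qquad \cM(u)=(Du\vert u)=\sum_{k\in\Z}k|\hat u(k)|^2 .$$
For $\nu=0$, equation \eqref{DNLS} is the defocusing cubic Schr\"odinger equation, whose conservation laws rule out any growth of Sobolev norms.

\subsection{Turbulence created by damping}
G\'erard and Grellier \cite{GG20} added the same damping term to the cubic Szeg\H o equation. They found an open set of data for which all the norms $H^s$, $s>\frac12$, tend to infinity. They also asked whether a weak damping can act in this way on other Hamiltonian equations. G\'erard, Grellier and He \cite{GGH22} showed that it does on a two-parameter family of Szeg\H o equations.

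These models have no dispersion, and the damping preserves one of their Lax pairs. Moreover, the cubic Szeg\H o equation has unbounded trajectories even without damping \cite{GG17}. For a dispersive integrable model, the Benjamin--Ono equation damped on its first modes, Gassot \cite{Gas22} found no such cascade.

Equation \eqref{DNLS} is dispersive, the damping moves the spectrum of its Lax operator, and the undamped flow has no growth at all. We prove that the damping nevertheless produces a cascade, for almost every datum in the open set
\begin{equation}\label{Omega}
\Omega=\big\{u\in H^1:\ Q(u)<\eps_0,\quad Q(u)^3<\eps_0\,\cM(u)^2\big\}.
\end{equation}
Here $\eps_0$ is an absolute constant. If $\cM(u)\neq0$, then $\eps u\in\Omega$ for all small $\eps>0$.

For an integer $n\ge3$, let $\gamma_n$ be the Gaussian probability measure with formal density $\exp\big(-\beta(\|D^nu\|_{L^2}^2+\|u\|_{L^2}^2)\big)$. The constant $\beta>0$ is normalised as in \cite{Zhi01} and plays no role. The measure $\gamma_n$ is carried by $H^{n-1}$ and charges every nonempty open subset of this space.

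\begin{theorem}\label{main}
There exist $\eps_0>0$ and an increasing concave function $\Lambda$, with $\Lambda(0)=0$ and $\Lambda(t)\to\infty$, such that the following holds for every $n\ge3$.
\begin{enumerate}
\item For constant rates and every $K>0$,
$$\lim_{\nu\to0^+}\gamma_n\Big\{u_0\in\Omega:\ \sup_{t\ge0}\|\lS_\nu(t)u_0\|_{H^1}\le K\Big\}=0 .$$
\item Let $\nu$ be any divergent rate with $\tau(t)\le\Lambda(t)$ for large $t$. Then
$$\limsup_{t\to+\infty}\|\lS_\nu(t)u_0\|_{H^1}=+\infty$$
for $\gamma_n$-almost every $u_0\in\Omega$. This also holds on a dense $G_\delta$ subset of $\Omega\cap H^s$ for every $s\ge1$, and of $\Omega\cap C^\infty$.
\end{enumerate}
\end{theorem}

The rates $\nu=\delta\Lambda'$, $0<\delta\le1$, are admissible in (2), so the damping can be as small as we wish. Divergence is necessary: if $\int_0^\infty\nu<\infty$, all smooth solutions are bounded in every $H^s$, by Lemma \ref{apriori}.

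The study of Sobolev growth for Schr\"odinger equations on tori was promoted by Bourgain \cite{Bou00}. Large finite growth for the cubic equation on $\T^2$ was obtained in \cite{CKSTT}. Chen recently constructed unbounded trajectories for that equation \cite{Che26b} and for the half-wave equation on $\T$ \cite{Che26a}. Those works treat Hamiltonian equations and build particular solutions. Theorem \ref{main} treats a dissipative perturbation, describes almost every solution in $\Omega$, and gives growth of the energy itself.

Some limitations should be stated. The function $\Lambda$ comes from a compactness argument and is not explicit. Statement (2) gives an upper limit only. Finally, we do not know whether unbounded trajectories exist for one fixed constant rate. For such rates we prove Theorem \ref{special} below.

\subsection{Preliminary observations}
Along \eqref{DNLS} the momentum is conserved and the mass decreases. By H\"older's inequality,
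\begin{equation}\label{interp}
\|u\|_{H^s}^2\ge|\cM(u)|^{2s}\,Q(u)^{1-2s},\qquad s>\tfrac12 ,
\end{equation}
so a loss of mass pushes the momentum to higher frequencies. The simplest example is a plane wave of frequency $a\ne0$. The nonlinearity feeds the modes $0$ and $2a$ in equal amounts, and only the first one is absorbed, so the second one grows. Such linear instabilities induced by losses are known in optics and for water waves \cite{TOK04,BD07}.

The difficulty is that the dissipation may stop. Many solutions have mean value zero for all times, for instance all those with $u(x+\pi)=-u(x)$. For the Szeg\H o equations, the solutions with this property are classified in \cite{GG20,GGH22}, and the surviving Lax pair keeps an open set of trajectories away from them. We have neither tool here. Instead, we show that the invariant tori of $\Omega$ on which the mean value vanishes are all unstable.

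The argument uses the recursion operator $R$ of the Schr\"odinger hierarchy \cite{AKNS}. On such a torus, the damping rates of the closed spectral gaps form a signed spectral measure of $R$. \emph{The second moment of this measure vanishes identically.} If no gap is amplified, the measure is nonnegative, so it is concentrated at the origin. Its sixth moment then vanishes too. We compute this moment and find that this forces $\cM^2\le CQ^3$, which is excluded in $\Omega$.

\subsection{A special case}
When only the gaps of indices $1,2,4,\dots,2^J$ are open, the slow dynamics is a finite system of differential equations. For small data it moves nearly all the momentum to the last gap. Since the lost mass is never recovered, \eqref{interp} makes the resulting growth permanent.

\begin{theorem}\label{special}
Let $s>\frac12$ and $K>0$.
\begin{enumerate}
\item For every constant rate $\nu>0$, there is a nonempty open subset of $H^s\cap H^1$ on which
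$$\liminf_{t\to+\infty}\|\lS_\nu(t)u_0\|_{H^s}>K\|u_0\|_{H^s}.$$
\item Let $\delta>0$. For every sufficiently small constant rate $\nu>0$, there is a nonempty open subset of $H^s\cap H^1$ on which
$$\|u_0\|_{H^s}<\delta,\qquad\liminf_{t\to+\infty}\|\lS_\nu(t)u_0\|_{H^s}>K .$$
\end{enumerate}
\end{theorem}

\subsection{Organisation of this paper}
Section 2 introduces the averaged equation for the actions and studies the tori at which its solutions can accumulate. Section 3 contains the proof of Theorem \ref{main}, and Section 4 that of Theorem \ref{special}. The computation of the sixth moment and the estimate of its remainder are given in the Appendix.

\section{Generalities on the damped and undamped Schr\"odinger equations}
We write $F(u)=(u\vert\one)$. The operator $D^{-1}$ has symbol $1/k$ for $k\neq0$ and $0$ for $k=0$.

\subsection{The Lyapunov functional}
The undamped equation conserves $\mathcal H_1=\int|Du|^2+|u|^4$. For each $N\ge2$ it also conserves a functional
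$$\mathcal H_N(u)=\|D^Nu\|_{L^2}^2+J_N(u),$$
where $J_N$ is a continuous polynomial on $H^{N-1}$; see \cite{GK14,Zhi01}.

\begin{lemma}\label{apriori}
Let $N\ge1$ be an integer. Equation \eqref{DNLS} is globally well posed in $H^N$ for $t\ge0$, and
\begin{equation}\label{Lyap}
\frac d{dt}Q(u)=-2\nu|F(u)|^2,\qquad\frac d{dt}\cM(u)=0 .
\end{equation}
In particular $\lS_\nu(t)\Omega\subset\Omega$. If $\|u_0\|_{H^N}\le r$ and $\tau(t)\le T$, then $\|\lS_\nu(t)u_0\|_{H^N}\le C(N,r,T)$.
\end{lemma}

\begin{proof}
Local well-posedness holds because $H^N$ is an algebra. For smooth solutions, a conservation law $\mathcal H$ of the undamped equation satisfies $\frac d{dt}\mathcal H(u)=-\nu\,d\mathcal H(u)[F\one]$. This gives \eqref{Lyap} and
$$\frac d{dt}\mathcal H_1\le4\nu Q\,\mathcal H_1^{1/2},\qquad\frac d{dt}\mathcal H_N\le\nu\,C(\|u\|_{H^{N-1}})\quad(N\ge2).$$
The bound follows by induction on $N$, and it extends to data in $H^N$ by approximation.
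\end{proof}

\subsection{The Lax operator and Birkhoff coordinates}
For $u\in L^2$, the Zakharov--Shabat equation $\mathcal L\psi=\frac\lambda2\psi$ can be written $D\psi=A\psi$, where
$$\mathcal L=\begin{pmatrix}D&u\\ \bar u&-D\end{pmatrix},\qquad A=\begin{pmatrix}\lambda/2&-u\\ \bar u&-\lambda/2\end{pmatrix}.$$
Let $\Delta(\lambda,u)$ be the trace of its monodromy matrix. The zeros of $\Delta^2-4$ correspond to the periodic and antiperiodic eigenvalues of the self-adjoint operator $\mathcal L$. They are ordered as $\dots<\lambda_k^-\le\lambda_k^+<\lambda_{k+1}^-\le\dots$, and $[\lambda_k^-,\lambda_k^+]$ is called the $k$-th gap.

Let $h^N$ be the space of Fourier coefficients of $H^N$. We use the following results. The first three are in the book of Gr\'ebert and Kappeler \cite{GK14}, and the fourth is due to Kappeler, Schaad and Topalov \cite{KST16}. We have adapted the period, the labelling and the constant phases to our notation.

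\begin{itemize}
\item[(B1)] There is a real analytic symplectic diffeomorphism $\Phi\colon L^2\to\ell^2$, $u\mapsto(z_k)_{k\in\Z}$. It restricts to a real analytic diffeomorphism $H^N\to h^N$ for each integer $N\ge1$. One has $\Phi(0)=0$, and $d\Phi(0)$ is the Fourier transform. The actions $I_k=|z_k|^2$ satisfy $\sum I_k=Q$.
\item[(B2)] On $H^1$, the undamped flow is $z_k\mapsto e^{-i\omega_kt}z_k$. The frequencies $\omega_k$ are real analytic, they depend only on the actions, and $\omega_k=k^2+4Q-2I_k+O(\|u\|_{H^1}^4)$ near the origin.
\item[(B3)] The function $\Delta(\cdot,u)$ depends only on the actions of $u$, and the zeros of $\d_\lambda\Delta$ are real. With nonzero constants $c,c'$ and a contour around the $k$-th gap,
$$I_k=c\int_{\lambda_k^-}^{\lambda_k^+}\operatorname{arcosh}\frac{|\Delta|}2\,d\lambda,\qquad dI_k=c'\oint\frac{d\Delta}{\sqrt{\Delta^2-4}}\,d\lambda .$$
Here $d\Delta$ is the differential with respect to $u$.
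\item[(B4)] The map $u\mapsto(z_k-\hat u(k))_k$ is continuous from $H^1$ to $h^2$, and it is bounded on bounded sets.
\end{itemize}
By (B3), $I_k=0$ exactly when the $k$-th gap is closed. We then write $\lambda_k=\lambda_k^\pm$.

Let $\cI$ be the set of nonnegative sequences with $|I|=\sum(1+k^2)I_k<\infty$. We give $\cI$ the topology of $\ell^1$, so that the sets $\{|I|\le K\}$ are compact. For $I\in\cI$, the torus
$$\cT(I)=\Phi^{-1}\big\{(\sqrt{I_k}\,e^{i\theta_k})_k:\ \theta\in\T^\Z\big\}$$
is compact in $H^1$. We denote by $\la f\ra=\la f\ra(I)$ the Haar average of $f$ over this torus. Haar averages are invariant under $\lS_0(t)$. If $f$ is continuous on $L^2$, then $\la f\ra$ is continuous on $\cI$.

\begin{lemma}\label{nonres}
For $\gamma_n$-almost every $u$, all the actions are positive and the frequencies are rationally independent. Every conservation law of $\lS_0$ which is continuous on $H^1$ is constant on each torus. Finally, $\cM=\sum kI_k$.
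\end{lemma}

\begin{proof}
Let $f$ be a nonzero real analytic function on $H^{n-1}$. For every $u$, there is a finite-dimensional space $P$, spanned by Fourier modes, such that $f$ does not vanish identically on $u+P$. Otherwise its Taylor series at $u$ would vanish. Fubini's theorem, applied to each such $P$, shows that $\gamma_n\{f=0\}=0$.

This applies to $f=I_k$. It also applies to $f=\sum m_k\omega_k$ for each finitely supported integer sequence $m\neq0$. Indeed, by (B2), $f\equiv0$ would give $m_l=2\sum_km_k$ for all $l$, hence $m=0$.

When the frequencies are rationally independent, the orbit is dense in its torus. Such points are dense in $H^1$, and the second statement follows by continuity.

In particular $\cM$ depends only on the actions. Its Hamiltonian flow therefore rotates $z_k$ at the speed $\d\cM/\d I_k$. This flow is the group of translations, which is $2\pi$-periodic. So the speed is an integer on the connected set $\{z_k\ne0\}$, and it equals $k$ by the description of $d\Phi(0)$.
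\end{proof}

\subsection{The averaged equation}
The Hamiltonian flow of $I_k$ is generated by $-\d_{\theta_k}$, so that $\d I_k/\d\bar u=-i\d_{\theta_k}u$. Hence $H^2$ solutions of \eqref{DNLS} satisfy
\begin{equation}\label{fk}
\frac d{dt}I_k(u)=\nu f_k(u),\qquad f_k=-dI_k[F\one]=-2\Im\big(\bar F\,\d_{\theta_k}F\big).
\end{equation}
The \emph{averaged equation} is
\begin{equation}\label{AV}
\frac{dI_k}{d\tau}=\la f_k\ra(I),\qquad k\in\Z .
\end{equation}
By a solution we mean a continuous curve in $\cI$, with $|I(\tau)|$ locally bounded, which satisfies \eqref{AV} for each $k$. We shall not need uniqueness.

We have $f_k=-2\Re(\bar z_k\,dz_k[F\one])$, and $d\Phi$ is bounded on compact subsets of $L^2$. So $\sum(1+|k|)|f_k|$ is bounded when $|I|$ is bounded. We may therefore sum the equations \eqref{AV} with the weights $1$ and $k$. This gives
\begin{equation}\label{LyapAV}
\frac{dQ}{d\tau}=-2\cD(I),\qquad\frac{d\cM}{d\tau}=0,\qquad\text{where }\cD=\la|F|^2\ra .
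\end{equation}

Next we view $F$ as a function of $z$ and set
$$\mu_k=|\d_{z_k}F|^2-|\d_{\bar z_k}F|^2 .$$
This is the Jacobian of $F$ in the $z_k$-plane. Green's formula on the disc $|z_k|^2\le I_k$ gives
\begin{equation}\label{Gamma}
\la f_k\ra=I_k\,\Gamma_k(I),\qquad\Gamma_k(I)=-2\int_0^1\la\mu_k\ra(I^{[s]})\,ds,
\end{equation}
where $I^{[s]}$ is obtained from $I$ by replacing $I_k$ with $sI_k$. The function $\Gamma_k$ is continuous, and every solution satisfies
\begin{equation}\label{expo}
I_k(\tau)=I_k(0)\exp\int_0^\tau\Gamma_k(I(\tau'))\,d\tau' .
\end{equation}

We say that the torus $\cT(I)$ is \emph{passive} if
\begin{equation}\label{passive}
F=0\ \text{ on }\cT(I),\qquad\text{and}\qquad\la\mu_k\ra(I)\ge0\ \text{ whenever }I_k=0 .
\end{equation}
Thus nothing is dissipated on a passive torus, and no closed gap is amplified. The next proposition refines LaSalle's principle. It uses the $\Gamma_k$ as invasion rates are used for Lotka--Volterra systems \cite{HS98}.

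\begin{proposition}\label{limit}
Let $I$ be a solution of \eqref{AV} on $[0,\infty)$ with $\sup_\tau|I(\tau)|<\infty$ and $I_k(0)>0$ for all $k$. Then $I(\tau)$ has a limit point $I^*$, as $\tau\to\infty$, for which $\cT(I^*)$ is passive.
\end{proposition}

\begin{proof}
We do not know that $I(\tau)$ converges, so we look for long intervals on which it is almost constant.

Fix $k$ and expand $F=\sum_mF_m$ in Fourier series with respect to $\theta_k$. Then
$$\la f_k\ra=-2\sum_mm\la|F_m|^2\ra,\qquad\cD=\sum_m\la|F_m|^2\ra .$$
The tori $\Phi(\cT(I(\tau)))$ lie in a compact subset of $\ell^2$. By (B1), $F\circ\Phi^{-1}$ is holomorphic and bounded on a complex neighbourhood of this set. Hence $|F_m|\le Ce^{-\delta|m|}$ for some $\delta>0$, and $|\la f_k\ra|\le2L\cD+Ce^{-\delta L}$ for all $L\ge1$. Choosing $L=2\delta^{-1}\log\tau$, we get, for large $\tau$,
\begin{equation}\label{logloss}
\Big|\frac{dI_k}{d\tau}\Big|\le C\big(\cD(I(\tau))\log\tau+\tau^{-2}\big).
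\end{equation}

By \eqref{LyapAV}, $\cD(I(\tau))$ is integrable. For each integer $j\ge2$, the series $\sum_l1/\log(j^{l+1})$ diverges. So there is $T_j=j^l$, with $l\ge1$, such that
$$\log(jT_j)\int_{T_j}^{jT_j}\cD(I(\tau))\,d\tau\le\frac1j .$$
Along a subsequence, $I(T_j)\to I^*$. By \eqref{logloss} and compactness, $I(\tau)\to I^*$ uniformly for $\tau\in[T_j,jT_j]$. It follows that $\cD(I^*)=0$, that is, $F=0$ on $\cT(I^*)$.

The function $\Gamma_k$ is bounded along the trajectory. Hence \eqref{expo} gives
$$\log I_k(jT_j)\ge\log I_k(0)-C_kT_j+(j-1)T_j\big(\Gamma_k(I^*)+o(1)\big).$$
The left-hand side is bounded above, so $\Gamma_k(I^*)\le0$. If $I_k^*=0$, then $\Gamma_k(I^*)=-2\la\mu_k\ra(I^*)$ by \eqref{Gamma}. This proves \eqref{passive}.
\end{proof}

\subsection{The recursion operator and the passive tori}
Fix $u\in H^1$. We identify a tangent vector $v$ with $(v,\bar v)$, and we extend all differentials by complex linearity to pairs $Y=(y_1,y_2)$ of $L^2$ functions. For example, $dQ(Y)=\int(\bar uy_1+uy_2)$. Consider the indefinite Hermitian form
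$$[Y,Y']=\int\big(y_1\overline{y_1'}-y_2\overline{y_2'}\big).$$
Since $\Phi$ is symplectic,
\begin{equation}\label{sympl}
[Y,Y']=\sum_k\Big(dz_k(Y)\,\overline{dz_k(Y')}-d\bar z_k(Y)\,\overline{d\bar z_k(Y')}\Big).
\end{equation}
Let $\cV$ be the space of the $Y$ such that $dI_k(Y)=0$ for all $k$. If $Y\in\cV$ and $z_k\ne0$, then $d\bar z_k(Y)=-(\bar z_k/z_k)\,dz_k(Y)$. Hence only the closed gaps contribute to \eqref{sympl} when $Y,Y'\in\cV$.

The recursion operator is $R=R_0+V$, where
$$R_0Y=(Dy_1,-Dy_2),\qquad VY=2\,D^{-1}(\bar uy_1+uy_2)\,(u,-\bar u).$$
We need the following form of the classical Lenard relation.

\begin{lemma}\label{Lenard}
Let $Y$ be a pair of $H^1$ functions.
\begin{enumerate}
\item If $Y\in\cV$, then $RY\in\cV$. Moreover, for each closed gap,
$$dz_k(RY)=\lambda_k\,dz_k(Y),\qquad d\bar z_k(RY)=\lambda_k\,d\bar z_k(Y).$$
\item If $Y+i\eps RY\in\cV$ for some $\eps>0$, then $Y\in\cV$.
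\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a periodic matrix solution of $DN=AN-NA$, and put $N_0=N_{11}-N_{22}$. Then
$$DN_{12}=\lambda N_{12}+uN_0,\qquad DN_{21}=-\lambda N_{21}+\bar uN_0,$$
$$DN_0=-2(uN_{21}+\bar uN_{12}).$$
Integrating by parts, we find that $G_N(Y)=\int(N_{12}y_2-N_{21}y_1)$ satisfies
\begin{equation}\label{GN}
G_N(RY)=\lambda\,G_N(Y)+dQ(Y)\int N_0 .
\end{equation}

First let $N(x)$ be the monodromy matrix with base point $x$. Variation of constants gives $d\Delta=2\pi i\,G_N$ and $\d_\lambda\Delta=\pi i\int N_0$. So
\begin{equation}\label{dDelta}
d\Delta(RY)=\lambda\,d\Delta(Y)+2\,\d_\lambda\Delta\;dQ(Y).
\end{equation}
Now $Y\in\cV$ if and only if $d\Delta(Y)=0$ for all $\lambda$. One direction follows from the formula for $dI_k$ in (B3). For the other, $\Delta$ is invariant under the rotations of $z_k$, so its differential in the $z_k$-plane is a multiple of $dI_k$.

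Since $dQ$ vanishes on $\cV$, identity \eqref{dDelta} shows that $Y\in\cV$ implies $RY\in\cV$. Under the assumption of (2), it gives
$$(1+i\eps\lambda)\,d\Delta(Y)+2i\eps\,\d_\lambda\Delta\;dQ(Y)=0 .$$
At $\lambda=i/\eps$ we have $\d_\lambda\Delta\ne0$, so $dQ(Y)=0$. Then $d\Delta(Y)=0$ for all $\lambda$, which proves (2).

It remains to consider a closed gap. For $\lambda=\lambda_k$, the solutions of $D\psi=A\psi$ are all periodic or all antiperiodic. If $\psi,\varphi$ are two of them, then $N=\psi\,\varphi^*\operatorname{diag}(1,-1)$ is a periodic solution of $DN=AN-NA$, and
$$G_N(Y)=-\int\big(y_1\psi_2\bar\varphi_1+y_2\psi_1\bar\varphi_2\big).$$
Up to the sign, these are the matrix elements of the variation of $\mathcal L$ on the two-dimensional eigenspace. Suppose that they all vanish at $Y=(v,\bar v)$. By first order perturbation theory, the $k$-th gap of $u+sv$ has length $O(s^2)$. On this gap $|\Delta|-2=O(s^4)$, so (B3) gives $I_k(u+sv)=O(s^4)$. Hence $dz_k(Y)=0$.

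Therefore $dz_k$ and $d\bar z_k$ are linear combinations of these functionals $G_N$. The last assertion of (1) now follows from \eqref{GN}.
\end{proof}

We can now prove the key result of the paper.

\begin{theorem}\label{rigid}
There exists $\eps_0>0$ such that $\eps_0\cM^2\le Q^3$ on every passive torus with $Q\le\eps_0$. In other words, $\Omega$ contains no passive torus.
\end{theorem}

\begin{proof}
Let $u$ belong to a passive torus and let $e=(\one,0)$. We have $[Y,e]=dF(Y)$ for all $Y$. Comparing with \eqref{sympl}, we obtain
$$\overline{dz_k(e)}=\d_{z_k}F,\qquad\overline{d\bar z_k(e)}=-\d_{\bar z_k}F .$$
Thus $\overline{dI_k(e)}=-i\d_{\theta_k}F=0$, so $e\in\cV$. With $h=D^{-1}\bar u$, a direct calculation gives
\begin{equation}\label{Re}
Re=2h\,(u,-\bar u),\qquad R^2e=2\big(D(hu),D(h\bar u)\big).
\end{equation}

Since $u$ is only in $H^1$, the vector $R^3e$ need not be in $L^2$, and we regularise it. The operator $R_0$ is self-adjoint and $V$ is bounded on $L^2$. So, for small $\eps>0$, we can define
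$$Z_\eps=(1+i\eps R)^{-1}R^2e ,$$
which is a pair of $H^1$ functions. By Lemma \ref{Lenard}, the vectors $Re$, $R^2e$, $Z_\eps$ and $RZ_\eps$ belong to $\cV$. The same lemma and \eqref{sympl} give the sum rules
$$[Re,e]=\sum\lambda_k\mu_k,\qquad[Re,Re]=\sum\lambda_k^2\mu_k,$$
$$[RZ_\eps,RZ_\eps]=\sum\frac{\lambda_k^6}{1+\eps^2\lambda_k^2}\,\mu_k .$$
The sums run over the closed gaps. Since $d\Phi$ is bounded on the torus, so are the corresponding sums of absolute values. The $\lambda_k$ are constant on the torus. We may therefore average term by term.

The two components of $Re$ have the same modulus, so $[Re,Re]=0$. Hence $\sum\lambda_k^2\la\mu_k\ra=0$. By \eqref{passive} every term of this sum is nonnegative, so $\lambda_k\la\mu_k\ra=0$ for each closed gap. Consequently
\begin{equation}\label{moments}
\big\la[Re,e]\big\ra=0,\qquad\big\la[RZ_\eps,RZ_\eps]\big\ra=0 .
\end{equation}

Put $n_k=|\hat u(k)|^2$ and
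\begin{equation}\label{W}
W(u)=6\,\cM(u)^2+4\sum_{a\ne b}(a+b)^2n_an_b .
\end{equation}
In Lemma \ref{sixth} we deduce from \eqref{moments} that $\la W\ra=\la\cR\ra$, where $\cR$ is an explicit form of degree six. In Lemma \ref{remainder} we show that, when $Q$ is small, a time average of $\cR$ along $\lS_0(t)u$ is at most $C(QW(u)+Q^3)$. Haar averages are invariant under $\lS_0(t)$, so
$$\la W\ra\le CQ\la W\ra+CQ^3 .$$
If $CQ\le\frac12$, we conclude that $6\cM^2\le\la W\ra\le2CQ^3$.
\end{proof}

\section{Exploding trajectories}
From now on, $\eps_0$ is the constant of Theorem \ref{rigid}. We begin with the averaged equation, for which the conclusion involves no measure.

\begin{theorem}\label{exploding}
Let $u_0\in\Omega$ have all its gaps open. Every solution of \eqref{AV} on $[0,\infty)$ with $I(0)=I(u_0)$ satisfies $\limsup_{\tau\to\infty}|I(\tau)|=\infty$.
\end{theorem}

\begin{proof}
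Otherwise Proposition \ref{limit} provides a limit point $I^*$ whose torus is passive. The functions $Q$ and $\cM$ are continuous on each set $\{|I|\le K\}$. By \eqref{LyapAV}, we have $Q\le Q(u_0)$ and $\cM=\cM(u_0)$ on $\cT(I^*)$. So $\cT(I^*)\subset\Omega$, which contradicts Theorem \ref{rigid}.
\end{proof}

\subsection{Averaging}
As the actions drift, the solution of \eqref{DNLS} crosses resonant tori. We handle these crossings by the measure argument of Anosov \cite{Ano60}, which Huang \cite{Hua13} extended to perturbations of the KdV equation. We rely on the following theorem of Zhidkov \cite{Zhi01}: \emph{for $n\ge3$, the measure $\tilde\gamma_n=e^{-\beta J_n}\gamma_n$ on $H^{n-1}$ is invariant under $\lS_0(t)$.}

Let $B_r$ be the closed ball of radius $r$ in $H^{n-1}$. On $B_r$, the measures $\gamma_n$ and $\tilde\gamma_n$ are comparable.

\begin{lemma}\label{density}
Given $n,r,T$, there exists $C$ such that, for every rate, every $t$ with $\tau(t)\le T$ and every Borel set $\mathcal A\subset H^{n-1}$,
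$$\gamma_n\{u_0\in B_r:\ \lS_\nu(t)u_0\in\mathcal A\}\le C\gamma_n(\mathcal A).$$
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, the trajectories under consideration stay in a ball $B_{r'-1}$, with $r'=r'(n,r,T)$. Let $P_\delta$ be the map which multiplies $\hat u(0)$ by $e^{-\delta}$. It preserves $B_{r'}$ and moves its points by at most $r'\delta$. Its Jacobian in the variable $\hat u(0)$ is $e^{-2\delta}$. Since $|F|^2+J_n$ is Lipschitz on $B_{r'}$,
\begin{equation}\label{onestep}
\tilde\gamma_n(\mathcal A')\le e^{C\delta}\,\tilde\gamma_n(P_\delta\mathcal A')\qquad\text{for all Borel }\mathcal A'\subset B_{r'} .
\end{equation}

Divide $[0,t]$ into $m$ equal intervals. On each of them apply $\lS_0(t/m)$ and then $P_\delta$, where $\delta$ is the increment of $\tau$ on the interval. The resulting curve satisfies the same Duhamel equation as $\lS_\nu(\cdot)u_0$, except that $\tau$ is replaced by a step function in the linear propagator $e^{i(t_2-t_1)\d_x^2}P_{\tau(t_2)-\tau(t_1)}$. These step functions converge uniformly to $\tau$. By Gronwall's lemma, the curves converge uniformly in $H^{n-1}$ as $m\to\infty$.

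Suppose that $\mathcal A$ is open. Let $\mathcal A_m$ be the set of data in $B_r$ whose $m$-th curve stays in $B_{r'}$ and ends in $\mathcal A$. Zhidkov's theorem and \eqref{onestep} give $\tilde\gamma_n(\mathcal A_m)\le e^{CT}\tilde\gamma_n(\mathcal A\cap B_{r'})$. The set in the statement is contained in $\liminf\mathcal A_m$, so Fatou's lemma proves the claim. The general case follows by outer regularity.
\end{proof}

For a divergent rate, $t\mapsto\tau(t)$ is a homeomorphism of $[0,\infty)$. We define the curve $I^\nu(\cdot\,;u_0)$ by $I^\nu(\tau(t);u_0)=I(\lS_\nu(t)u_0)$.

\begin{proposition}\label{averaging}
Let $(\nu_j)$ be a sequence of divergent rates with $\nu_j(0)\to0$. There is a subsequence with the following property. For $\gamma_n$-almost every $u_0$, the curves $I^{\nu_j}(\cdot\,;u_0)$ are relatively compact for locally uniform convergence, and all their limits are solutions of \eqref{AV}.
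\end{proposition}

\begin{proof}
On each interval $[0,T]$, the quantity $|I^{\nu_j}|$ is bounded uniformly in $j$, by Lemma \ref{apriori} and (B4). By \eqref{fk}, the curves are also uniformly Lipschitz in $\ell^1$. This gives compactness.

Fix $k,r,T$, put $g=f_k-\la f_k\ra\circ I$, and write $u(t)=\lS_\nu(t)u_0$. We claim that
\begin{equation}\label{claim}
\int_{B_r}\ \sup_{\tau(t)\le T}\Big|\int_0^t\nu(t')\,g(u(t'))\,dt'\Big|\,d\gamma_n(u_0)\longrightarrow0\quad\text{as }\nu(0)\to0 .
\end{equation}
Once this is known, a diagonal extraction makes these errors tend to zero almost everywhere, for all integers $k,r,T$. We can then pass to the limit in the integrated form of \eqref{fk}.

To prove \eqref{claim}, set $g_L=\frac1L\int_0^Lg\circ\lS_0(t)\,dt$. By Lemma \ref{nonres} and Weyl's equidistribution theorem, $g_L\to0$ almost everywhere as $L\to\infty$.

For $u_0\in B_r$ and $\tau(t)\le T$, the point $u(t)$ and its whole undamped orbit lie in a fixed ball $B_{r'}$. This ball is compact in $H^1$, so $g$ is bounded and uniformly continuous on it for the $H^1$ distance. Fix $L$. For $t\in[lL,(l+1)L]$, Gronwall's lemma gives
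$$\|u(t)-\lS_0(t-lL)u(lL)\|_{H^1}\le C_L\,\nu(0).$$
Since $\nu$ is nonincreasing, replacing it by $\nu(lL)$ on each of these intervals causes a total error $O(L\nu(0))$. An incomplete last interval also contributes $O(L\nu(0))$. Moreover,
$$\sum_{l:\,\tau(lL)\le T}L\nu(lL)\le T+L\nu(0).$$
Hence the supremum in \eqref{claim} is at most
$$\sum_{l:\,\tau(lL)\le T}L\nu(lL)\,|g_L(u(lL))|+o(1),$$
where $o(1)$ tends to zero with $\nu(0)$, uniformly on $B_r$. By Lemma \ref{density}, the upper limit of the integral in \eqref{claim} is at most $CT\int_{B_{r'}}|g_L|\,d\gamma_n$. This tends to zero as $L\to\infty$.
\end{proof}

\subsection{Almost every datum}
For a rate $\nu$ and $K>0$, let
$$\mathcal A(\nu,K)=\Big\{u_0\in\Omega:\ \sup_{t\ge0}\|\lS_\nu(t)u_0\|_{H^1}\le K\Big\}.$$
This set is closed in $\Omega$ for the $H^1$ topology. The following corollary contains the first part of Theorem \ref{main}.

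\begin{corollary}\label{uniform}
Given $n,K$ and $\eta>0$, there exists $\nu_*>0$ such that $\gamma_n(\mathcal A(\nu,K))\le\eta$ for every divergent rate with $\nu(0)\le\nu_*$.
\end{corollary}

\begin{proof}
Otherwise there are divergent rates with $\nu_j(0)\to0$ and $\gamma_n(\mathcal A(\nu_j,K))>\eta$. Pass to the subsequence of Proposition \ref{averaging}. The data which belong to infinitely many of the sets $\mathcal A(\nu_j,K)$ form a set of measure at least $\eta$. By Lemma \ref{nonres}, one of these data has all its gaps open and satisfies the conclusion of Proposition \ref{averaging}.

Take a limit curve along the corresponding indices $j$. It solves \eqref{AV} on $[0,\infty)$, and $|I(\tau)|\le C(K)$ by (B4). This contradicts Theorem \ref{exploding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
For each integer $j\ge3$, let $C_j$ be a constant which is valid in Lemma \ref{density} for $r=T=j$ and all $3\le n\le j$. Let $\nu_{*,j}$ be valid in Corollary \ref{uniform} for $K=j$, $\eta=1/(jC_j)$ and all $3\le n\le j$. Choose times $t_j\ge j/\nu_{*,j}$ which increase so fast that the piecewise affine function defined by $\Lambda(0)=0$ and $\Lambda(t_j)=j$ is concave.

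Let $\nu$ be as in the theorem. For large $j$, we have $\tau(t_j)\le j$. Since $\nu$ is nonincreasing, it follows that $\nu(t_j)\le j/t_j\le\nu_{*,j}$. If $u_0\in\mathcal A(\nu,j)$, the invariance of $\Omega$ gives
$$\lS_\nu(t_j)u_0\in\mathcal A\big(\nu(t_j+\cdot),j\big).$$
By Lemma \ref{density} and Corollary \ref{uniform},
$$\gamma_n\big(\mathcal A(\nu,j)\cap B_j\big)\le\frac1j .$$
These sets increase with $j$, so their union has measure zero. Their union is the set of all data in $\Omega\cap H^{n-1}$ whose trajectory is bounded in $H^1$. This proves the almost sure statement.

Each set $\Omega\setminus\mathcal A(\nu,j)$ is open in $H^1$. It has full measure in $\Omega$ for every $\gamma_n$, so its smooth elements are dense in $\Omega\cap H^{n-1}$ for every $n$. It is therefore dense in $\Omega\cap H^s$ and in $\Omega\cap C^\infty$. Baire's theorem gives the last statement.
\end{proof}

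\section{A special case: dyadic gaps}
In this section we prove Theorem \ref{special}. Fix an integer $J\ge1$ and suppose that $I_k(0)=0$ unless $k\in\{1,2,4,\dots,2^J\}$. By \eqref{expo}, every solution of \eqref{AV} keeps this property. We write $x_j=I_{2^j}$ for $0\le j\le J$.

\medskip
\noindent\textbf{Step 1: The reduced system.}
Restrict $F$ to the corresponding finite-dimensional space of variables $z_k$. Since $Q=\sum I_k$ and $\cM=\sum kI_k$, gauge transformations and translations act by $z_k\mapsto e^{i(\alpha+k\alpha')}z_k$. Under this action, $F$ is multiplied by $e^{i\alpha}$.

Hence the Taylor series of $F$ has no linear term and no term of even degree. Its cubic terms are multiples of $z_az_b\bar z_{a+b}$. If $a$, $b$ and $a+b$ are powers of two, then $a=b$. The coefficients are determined by the identity $i\frac d{dt}F=2\int|u|^2u$, which holds along the undamped flow. Using (B1) and (B2), we find
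$$F=-\sum_{j=0}^{J-1}4^{-j}\,z_{2^j}^2\,\bar z_{2^{j+1}}+O(|z|^5).$$
By \eqref{fk}, the averaged equation becomes
$$\frac{dx_j}{d\tau}=r_{j-1}(x)-2r_j(x)+O(|x|^4),$$
where $r_j(x)=2\cdot16^{-j}x_j^2x_{j+1}$ for $0\le j<J$, and $r_{-1}=r_J=0$.

\medskip
\noindent\textbf{Step 2: The limiting system.}
Let $y$ be the solution of
$$y_j'=r_{j-1}(y)-2r_j(y),\qquad y_j(0)=2^{-j^2}.$$
Its components stay positive, the sum $\sum2^jy_j$ is conserved, and $(\sum y_j)'=-\sum r_j(y)$. So $y$ is global and each $r_j(y)$ is integrable. Hence $y$ converges to a limit $y^\infty$ at which all the $r_j$ vanish.

Suppose that $y_j^\infty>0$ for some $j<J$. Then $y_{j+1}^\infty=0$. On the other hand,
$$(\log y_{j+1})'\longrightarrow2\cdot16^{-j}(y_j^\infty)^2>0,$$
which is a contradiction. Therefore $\sum y_j\to2^{-J}\sum2^jy_j(0)$.

Now take $x(0)=\eps y(0)$. By Gronwall's lemma, $\eps^{-1}x(\eps^{-2}\cdot)\to y$ locally uniformly as $\eps\to0$. So, for each small $\eps$, there is $T$ such that every solution of \eqref{AV} with this datum satisfies
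\begin{equation}\label{loss}
Q<2^{1-J}\cM\qquad\text{at }\tau=T .
\end{equation}

\medskip
\noindent\textbf{Step 3: Return to the damped equation.}
Fix $n\ge\max(3,s+1)$. Take $\eps$ small, depending on $J$, and choose a point $u^*$ of the torus with actions $x(0)$. By (B1), there is a neighbourhood $\mathcal U$ of $u^*$ in $H^{n-1}$ on which
$$\cM\ge\eps/2,\qquad\|\cdot\|_{H^s}^2\le C_s\eps,$$
with $C_s$ independent of $J$.

Consider the limit curves given by Proposition \ref{averaging} for data near $u^*$. They are relatively compact on $[0,T]$, by the bounds in the proof of that proposition, and a limit of such curves again solves \eqref{AV}. After shrinking $\mathcal U$, we may thus assume that all these curves satisfy \eqref{loss}.

It follows that there is $\nu_0>0$ such that, for every constant $\nu'\in(0,\nu_0]$, the open set
$$\big\{v_0\in\mathcal U:\ Q(\lS_{\nu'}(T/\nu')v_0)<2^{1-J}\cM(v_0)\big\}$$
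is nonempty. Indeed, a sequence of exceptional rates tending to zero would contradict Proposition \ref{averaging}, because $\gamma_n(\mathcal U)>0$.

Let $v$ be a solution issued from this set. For each integer $N\ge1$, the function $u(t,x)=Nv(N^2t,Nx)$ solves \eqref{DNLS} with the rate $\nu=N^2\nu'$. It satisfies
$$\|u(0)\|_{H^s}^2\le C_s\,\eps N^{2s+2}$$
and, for $t\ge T/\nu$,
\begin{equation}\label{lower}
\cM(u)^{2s}\,Q(u(t))^{1-2s}>\tfrac12\,2^{(J-1)(2s-1)}\,\eps N^{2s+2}.
\end{equation}
By \eqref{interp}, the left-hand side of \eqref{lower} is a lower bound for $\|u(t)\|_{H^s}^2$. At $t=T/\nu$, inequality \eqref{lower} is an open condition on the datum in $H^1$. By \eqref{Lyap}, it then persists for all later times.

To prove (1), take $J$ large in terms of $K$ and $s$, and then take $N$ with $\nu/N^2\le\nu_0$.

To prove (2), take $J$ large in terms of $K/\delta$ and $s$, and take $\eps$ with $C_s\eps<\delta^2$. Let $N$ be the largest integer such that $C_s\eps N^{2s+2}<\delta^2$. Then $\eps N^{2s+2}\ge2^{-2s-2}\delta^2/C_s$, and the conclusion holds for all $\nu\le N^2\nu_0$. This proves Theorem \ref{special}.

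\section{Appendix: Two calculations}
In the sums below, $a,b,c,d$ are nonzero integers with $a+b=c+d$. We set
$$\xi=a-c=d-b,\qquad\zeta=a-d=c-b,$$
so that $a^2+b^2-c^2-d^2=2\xi\zeta$. We denote by $k_1\ge k_2\ge k_3\ge k_4$ the absolute values of $a,b,c,d$ in decreasing order. Then
\begin{equation}\label{order}
k_1\le3k_2,\qquad k_1\le k_4+|\xi|+|\zeta| .
\end{equation}
Let $\kappa(k)=1/|k|$ for $k\ne0$, and $\kappa(0)=0$. With $E=\|Du\|_{L^2}^2$, definition \eqref{W} can be rewritten as
\begin{equation}\label{W2}
W=8QE+14\cM^2-16\sum_aa^2n_a^2 .
\end{equation}

\subsection{The sixth moment}

\begin{lemma}\label{sixth}
There is a form
$$\cB(G,f_2,f_3,f_4)=\sum r(a,b,c,d)\,\hat G(a)\hat f_2(b)\overline{\hat f_3(c)\hat f_4(d)}$$
with the following properties. Its symbol satisfies
\begin{equation}\label{symbol}
|r|\le Ck_1^2\sum\kappa(\ell)\kappa(\ell'),
\end{equation}
where the sum runs over the fifteen pairs $(\ell,\ell')$ of entries of the list $(a,b,c,d,\xi,\zeta)$. On every passive torus, $\la W\ra=\la\cR\ra$, where
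$$\cR(u)=\Re\,\cB(|u|^2u,u,u,u).$$
\end{lemma}

\begin{proof}
We keep the notation of the proof of Theorem \ref{rigid}. Put $\rho=|u|^2$, $j=\Im(\bar u\,\d_xu)$ and $\sigma=\sum_{k\ne0}n_k/k$. By \eqref{Re}, $[Re,e]=-2\sigma$. So \eqref{moments} gives $\la\sigma\ra=0$.

\medskip
\noindent\textbf{Step 1: Isolating the quartic part.}
Let $Y=R^2e$ and $G_\eps=(1+i\eps R_0)^{-1}$. Then $Z_\eps=G_\eps(Y-i\eps VZ_\eps)$ tends to $Y$ in $L^2$, and
$$RZ_\eps=\frac{Y-Z_\eps}{i\eps}=G_\eps R_0Y+G_\eps VZ_\eps .$$
The operator $V$ maps $L^2$ into $H^1$. So the first term tends to $R_0Y$ in $H^{-1}$, and the second tends to $VY$ in $H^1$. Both are bounded in these spaces, uniformly on the torus. Since $[VY,VY]=0$, we get
\begin{equation}\label{split}
[RZ_\eps,RZ_\eps]-4\cN_\eps\longrightarrow2\Re[R_0Y,VY],
\end{equation}
boundedly on the torus. Here
$$\cN_\eps=\sum_k\phi(k)\Big(|\widehat{hu}(k)|^2-|\widehat{h\bar u}(k)|^2\Big),\qquad\phi(k)=\frac{k^4}{1+\eps^2k^2}.$$

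We now compute the right-hand side of \eqref{split}. Since $Dh=\bar u$, the following identity holds in $H^{-1}$:
\begin{equation}\label{current}
\bar uD^2(hu)-uD^2(h\bar u)=2D(hj)+2\bar uj .
\end{equation}
We know that $dQ(RZ_\eps)=0$. Letting $\eps\to0$ and using \eqref{current}, we find $\int\bar uj=0$.

Next, $VY=4g\,(u,-\bar u)$, where $Dg=2\rho\bar u+hD\rho$. Thus $g=\rho h+D^{-1}(\rho\bar u)$ up to a constant, and this constant does not contribute since $\int\bar uj=0$. The function $D\rho$ is purely imaginary. So \eqref{current} and an integration by parts give
\begin{align*}
2\Re[R_0Y,VY]&=32\Re\int j\,\big(h\,\overline{Dg}+\bar u\bar g\big)\\
&=32\Re\int ju\,\big(3\rho h+D^{-1}(\rho\bar u)\big).
\end{align*}
Together with \eqref{moments} and \eqref{split}, this shows that
\begin{equation}\label{step1}
\lim_{\eps\to0}\la\cN_\eps\ra=-8\,\Big\la\Re\int ju\,\big(3\rho h+D^{-1}(\rho\bar u)\big)\Big\ra .
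\end{equation}

\medskip
\noindent\textbf{Step 2: The symbol of $\cN_\eps$.}
We have $h\bar u=\frac12D(h^2)$. Expanding in Fourier series and symmetrising, we get $\cN_\eps=\sum m_\eps\,\hat u(a)\hat u(b)\overline{\hat u(c)\hat u(d)}$ with
$$m_\eps=\frac{\phi(\xi)(ad+bc)+\phi(\zeta)(ac+bd)-\phi(a+b)(a+b)^2}{4abcd}.$$
We write $m_0$ for its value at $\eps=0$.

For real $k$ and $l\le2$, we have $|\phi^{(l)}(k)|\le C|k|^{4-l}$ uniformly in $\eps$. On the real hyperplane $a+b=c+d$, the numerator of $m_\eps$ vanishes whenever two of the four variables vanish. By the mean value theorem, it is $O(k_1^5k_3)$. So \eqref{order} gives
\begin{equation}\label{mbound}
|m_\eps|\le C\,\frac{k_1^3}{k_4}\le Ck_1^2\Big(1+\frac{|\xi|+|\zeta|}{k_4}\Big).
\end{equation}
For fixed $\eps>0$, the same argument gives $|m_\eps|\le C_\eps k_1$. Hence the series for $\cN_\eps$ converges absolutely on $H^1$.

\medskip
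\noindent\textbf{Step 3: The terms with $\xi\zeta\neq0$.}
The derivative of the monomial $\hat u(a)\hat u(b)\overline{\hat u(c)\hat u(d)}$ along $\lS_0(t)$ has average zero. This expresses $2\xi\zeta$ times the average of the monomial through four terms of degree six.

The symbol $m_\eps/(\xi\zeta)$ is symmetric in $(a,b)$ and in $(c,d)$, and it changes sign when the two pairs are exchanged. So the terms with $\xi\zeta\ne0$ contribute to $\la\cN_\eps\ra$ the average of
$$\cR_\eps=-4\Re\sum_{\xi\zeta\ne0}\frac{m_\eps}{\xi\zeta}\,\widehat{\rho u}(a)\,\hat u(b)\,\overline{\hat u(c)\hat u(d)} .$$
By \eqref{mbound}, the symbol $m_\eps/(\xi\zeta)$ satisfies \eqref{symbol} uniformly in $\eps$. In particular it is $O(k_1k_2)$. Since $u$ and $\rho u$ are in $H^1$, dominated convergence gives $\la\cR_\eps\ra\to\la\cR_0\ra$.

\medskip
\noindent\textbf{Step 4: The terms with $\xi\zeta=0$.}
These terms add up to
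\begin{equation}\label{resonant}
2\sum_{a,b}m_\eps(a,b,b,a)\,n_an_b-\sum_am_\eps(a,a,a,a)\,n_a^2 .
\end{equation}
Let $\psi_\eps(k)=\frac12\big(\phi'(k)+\phi(k)/k\big)$, so that $|\psi_\eps(k)|\le C|k|^3$. Apply Taylor's formula to the numerator of $m_\eps(a,b,b,a)$ in the smaller of the two variables. This gives
$$m_\eps(a,b,b,a)=-\frac{\psi_\eps(a)}b-\frac{\psi_\eps(b)}a-w_\eps(a,b),\qquad|w_\eps|\le C(a^2+b^2).$$
At $\eps=0$, direct expansion gives
$$\psi_0(k)=\tfrac52k^3,\qquad w_0=2(a^2+b^2)+7ab,\qquad m_0(a,a,a,a)=-16a^2 .$$
By \eqref{W2} and dominated convergence, the average of \eqref{resonant} equals
$$-4\Big\la\sigma\sum_k\psi_\eps(k)\,n_k\Big\ra-\la W\ra+o(1).$$

Since $\la\sigma\ra=0$, we may replace $n_k$ by $n_k-I_k$ in the first term. By (B4), the sum $\sum|k|^3|n_k-I_k|$ is bounded on the torus, and the function
$$\sum_kk^3(n_k-I_k)+3\int\rho j$$
is continuous on $H^1$. This function is conserved by $\lS_0$, because $\int\bar uD^3u+3\int\rho j$ is one of the classical conservation laws. By Lemma \ref{nonres}, it is constant on the torus. Using $\la\sigma\ra=0$ again, we see that the average of \eqref{resonant} tends to $30\la\sigma\int\rho j\ra-\la W\ra$.

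\medskip
Steps 3 and 4, combined with \eqref{step1}, give $\la W\ra=\la\cR\ra$ with
$$\cR=\cR_0+30\,\sigma\int\rho j+8\Re\int ju\,\big(3\rho h+D^{-1}(\rho\bar u)\big).$$
On the torus, $u$ and $\rho u$ have mean value zero. Also $\int\rho j=\int\rho u\,\overline{Du}$. So the terms after $\cR_0$ have the required form, with symbols which are $O(k_1/k_4)$. Since $k_1/k_4\le k_1^2/(k_3k_4)$, they satisfy \eqref{symbol}.
\end{proof}

\subsection{The remainder}
The natural bound for a time average of $\cR$ is $CQ^2E$. This is enough unless $W$ is much smaller than $QE$. We first show that, in this case, $u$ is close to a sum of two plane waves which travel in opposite directions.

\begin{lemma}\label{twomodes}
There are absolute constants $\eta,C>0$ with the following property. Let $u\in H^1\setminus\{0\}$ have mean value zero, and suppose that $W\le\eta QE$. Then there are integers $p\neq0$ and $q$ such that
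$$|p+q|\le\frac{|p|}4,\qquad E\le4p^2Q,\qquad Q\sum_{k\ne p,q}(k^2+p^2)\,n_k\le CW .$$
\end{lemma}

\begin{proof}
By homogeneity, assume that $Q=1$. Let $n_p$ be the largest of the $n_k$. By \eqref{W2}, $W\ge8E(1-2n_p)$, so $n_p\ge\frac13$. Then \eqref{W} gives
$$\Sigma:=\sum_{k\ne p}(k+p)^2n_k\le W .$$
Since $E\le2p^2+2\Sigma$, we get $E\le4p^2$ and $W\le4\eta p^2$, provided that $\eta\le\frac14$.

We have $\cM+p=2pn_p+\sum_{k\ne p}(k+p)n_k$. Both $\cM$ and the last sum are $O(\sqrt\eta\,|p|)$, so $n_p=\frac12+O(\sqrt\eta)$. By Chebyshev's inequality, the set $S=\{k:|k+p|\le|p|/4\}$ carries a mass $\frac12+O(\sqrt\eta)$.

For $k,l\in S$, we have $|k+l|\ge|p|$. So \eqref{W} shows that the sum of the products $n_kn_l$ over $k\ne l$ in $S$ is at most $\eta$. If $\eta$ is small, some $q\in S$ must therefore have $n_q\ge\frac13$. Using \eqref{W} once more,
$$W\ge\sum_{k\ne p,q}\big((k+p)^2+(k+q)^2\big)n_k\ge C^{-1}\sum_{k\ne p,q}(k^2+p^2)\,n_k .\qedhere$$
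\end{proof}

Fix a nonnegative function $\chi\in C_c^\infty(-1,1)$ with $\int_\R\chi^6\,dt=1$.

\begin{lemma}\label{remainder}
If $u_0\in H^1$ has mean value zero and $Q=Q(u_0)$ is smaller than an absolute constant, then
$$\Big|\int_\R\chi(t)^6\,\cR(\lS_0(t)u_0)\,dt\Big|\le C\big(Q\,W(u_0)+Q^3\big).$$
\end{lemma}

\begin{proof}
Let $X=X^{0,5/8}$ be Bourgain's space on $\R\times\T$. Its norm is the $L^2$ norm of $(1+|\omega+k^2|)^{5/8}\tilde f(\omega,k)$, where $\tilde f$ is the space-time Fourier transform. We use the standard $L^2$ theory of \cite{Bou93}. The space $X$ embeds in $L^4(\R\times\T)$ and in $L^m_tL^2_x$ for $2\le m\le\infty$. The Duhamel integral of $f_1\bar f_2f_3$, cut off smoothly in time, is bounded in $X$ by $C\prod\|f_i\|_X$. For small $Q$, the solution $u=\lS_0(t)u_0$ on $[-1,1]$ is obtained from this estimate by contraction, and
\begin{equation}\label{Xbounds}
\|\chi u\|_X\le C\sqrt Q,\qquad\|\chi Du\|_X\le C\sqrt{E(u_0)} .
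\end{equation}

\medskip
\noindent\textbf{Step 1: A multilinear estimate.}
We claim that
\begin{multline}\label{multi}
\Big|\int_\R\cB(f_1\bar f_2f_3,f_4,f_5,f_6)\,dt\Big|\\
\le C\|\kappa\|_{\ell^{4/3}}^2\sum_{i\ne i'}\|Df_i\|_X\|Df_{i'}\|_X\prod_{l\ne i,i'}\|f_l\|_X .
\end{multline}
We may replace each $\tilde f_i$ by its modulus, and $r$ by the bound \eqref{symbol}. The factor $k_1^2$ is controlled by the product of the two largest of the six frequencies. This accounts for the two derivatives.

It remains to estimate the form with symbol $\kappa(\ell)\kappa(\ell')$. It acts on a function $G\in L^{4/3}(\R\times\T)$, which is a product of three elements of $X$, and on three functions $g_2,g_3,g_4\in X$. By the Hausdorff--Young inequality, the operator $\mathcal K=\kappa(D)$ maps $L^{4/3}(\T)$ into $L^\infty(\T)$ with norm at most $\|\kappa\|_{\ell^{4/3}}$.

Suppose first that the pair $(\ell,\ell')$ is not $(\xi,\zeta)$. For a suitable ordering $G_1,\dots,G_4$ of the functions $G,g_2,\bar g_3,\bar g_4$, the form equals
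$$\iint(\mathcal KG_1)(\mathcal KG_2)\,G_3G_4\qquad\text{or}\qquad\iint\mathcal K(G_2\,\mathcal KG_1)\,G_3G_4 .$$
Both are bounded by
$$\|\kappa\|_{\ell^{4/3}}^2\int_\R\|G_1\|_{L^{4/3}_x}\|G_2\|_{L^{4/3}_x}\|G_3G_4\|_{L^1_x}\,dt .$$
If $G$ is $G_1$ or $G_2$, we put the other three functions in $L^{12}_tL^2_x$. Otherwise we put $G_1$ and $G_2$ in $L^\infty_tL^2_x$, and the function paired with $G$ in $L^4(\R\times\T)$.

For the pair $(\xi,\zeta)$, we bound $|\hat G(a)|$ by $\|G\|_{L^{4/3}_x}$. At each time, Young's inequality gives
$$\sum_b|\hat g_2(b)|\,(\kappa*|\hat g_3|)(b)\,(\kappa*|\hat g_4|)(b)\le\|\kappa\|_{\ell^{4/3}}^2\prod_{i=2}^4\|g_i\|_{L^2_x}.$$
We conclude with $g_i\in L^{12}_tL^2_x$. This proves \eqref{multi}. The proof also allows us to replace $\kappa$ by its restriction to any symmetric set which contains all the values of $a,b,c,d,\xi,\zeta$ that occur.

\medskip
\noindent\textbf{Step 2: Conclusion.}
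By \eqref{Xbounds} and \eqref{multi}, the integral in the lemma is at most $CQ^2E(u_0)$. This proves the lemma when $W(u_0)\ge\eta QE(u_0)$.

Otherwise, let $p,q$ be given by Lemma \ref{twomodes}. Write $u=v+w$, where $v$ is the undamped solution with datum $\hat u_0(p)e^{ipx}+\hat u_0(q)e^{iqx}$. The spectrum of $v(t)$ stays in the progression $\mathcal P=p+(q-p)\Z$. Set
$$\|f\|_*=\|\chi f\|_X+|p|^{-1}\|\chi Df\|_X,\qquad\vartheta^2=\sum_{k\ne p,q}\Big(1+\frac{k^2}{p^2}\Big)|\hat u_0(k)|^2 .$$
The trilinear estimate and the Leibniz rule, applied to the equations for $v$ and $u-v$, give $\|v\|_*\le C\sqrt Q$ and $\|w\|_*\le C\vartheta$. By Lemma \ref{twomodes},
$$\vartheta^2\le5Q,\qquad Qp^2\vartheta^2\le CW(u_0).$$

Now expand $\cR(v+w)$. By \eqref{multi}, the terms with at least two factors $w$ contribute at most
$$Cp^2\vartheta^2Q^2\le CQ\,W(u_0).$$

In each remaining term, five of the six frequencies lie in $\mathcal P$. The frequency constraint then puts the sixth one in $\mathcal P$ too. Hence $a,b,c,d\in\mathcal P$ and $\xi,\zeta\in(q-p)\Z$. The numbers $p$ and $q$ are consecutive points of $\mathcal P$, they have opposite signs, and $|q|\ge\frac34|p|$. So the restriction of $\kappa$ to $\mathcal P\cup(-\mathcal P)\cup(q-p)\Z$ has $\ell^{4/3}$ norm at most $C/|p|$. By \eqref{multi}, these terms contribute at most $Cp^{-2}\cdot p^2Q^3=CQ^3$.
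\end{proof}

\end{document}
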